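# Strategy Complexity of Reachability and Büchi Objectives on Uncountable State Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much memory is needed to play ε-optimally from every state of a concurrent stochastic game with uncountably many states. We show that a step counter plus one public bit suffices for Büchi objectives, and that neither resource can be dropped, even for reachability in Markov decision processes (MDPs).

The lower bound uses an MDP with a compact state space, two actions and continuous transitions. It implies that Markov policies are not uniformly adequate in positive Borel dynamic programming.

The upper bound holds for games of any cardinality with countably supported transitions. For Borel games it holds from almost every state, and from every state under a set-theoretic hypothesis that follows from either the continuum hypothesis or Martin's axiom. The strategy is then universally measurable, and this regularity cannot be improved much: in our MDP, every Borel or even limit measurable strategy with a step counter and finite memory fails completely from some states of value 1.

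## 1 Introduction

**Background.** In a concurrent stochastic game, two players, Max and Min, repeatedly choose actions at the same time, and the pair of actions determines the distribution of the next state. For a *reachability* objective Max wants to visit a target set once. For a *Büchi* objective he wants to visit it infinitely often. Optimal strategies need not exist, so one asks how much memory an ε-optimal strategy needs. We call such a strategy *uniform* if it is ε-optimal from all states at once. A uniform strategy cannot be tailored to the initial state, except by storing information in its memory.

Kiefer, Mayr, Shirmohammadi and Totzke [KMST25] answered this question for Büchi games with countably many states and finite action sets for Min. A step counter and one bit suffice uniformly, and both are needed. Their construction fixes the strategy along an enumeration of the states, and they point out that their proofs do not extend to uncountable state spaces.

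On uncountable state spaces the question has a long history, already for reachability in MDPs. This is the basic case of Blackwell's positive dynamic programming [Bla67].

- Ornstein [Orn69] proved that countable MDPs have uniform memoryless strategies, and that uncountable MDPs need not have them. Blackwell and Ramakrishnan [BR88] gave a Borel counterexample.
- Frid [Fri70] showed that in Borel MDPs memoryless strategies suffice from almost every state, for any given measure.
- Strategies that remember the time and the entire initial state are uniformly adequate [BS78, Chapter 9].
- Schäl and Sudderth [SS87] studied *Markov* strategies, which see only the time and the current state. They proved them uniformly adequate when all transition laws are absolutely continuous with respect to a fixed measure.

A step counter seems to be the natural remedy for Ornstein's example, since it lets the player limit the risk taken at time $t$ to $\varepsilon2^{-t}$. As far as we know, it has remained open whether Markov strategies are uniformly adequate in general.

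**Our contribution.** We show that they are not (Theorem 3.3). There is a compact MDP with two actions in which every Markov strategy has an arbitrarily small probability of reaching the target from suitable states of value 1. This holds even for randomized and non-measurable strategies. The same is true of every finite-memory strategy.

Adding one bit to the step counter removes the obstacle, even for Büchi objectives in concurrent games (Theorem 3.1). For games with countably supported transitions this holds on state spaces of any cardinality. For Borel games we obtain a universally measurable strategy under a hypothesis (H), which follows from the continuum hypothesis and also from Martin's axiom. Without (H) we obtain a strategy that works from almost every state, and from every state if the transition laws have a common dominating measure (Theorem 3.2). The latter case contains the Büchi theorem of [KMST25], for which we get a different and short proof.

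The strategy of Theorem 3.1 is not explicit, and this is unavoidable. In our MDP, no Borel or limit measurable strategy with a step counter and *any* finite memory is uniformly ε-optimal, for any $\varepsilon<1$. Limit measurable policies are the class that Bertsekas and Shreve [BS78, Appendix B] offer as a substitute for universally measurable ones. For the present problem the two classes differ, at least under (H).

We do not know whether (H) can be removed from the Borel case of Theorem 3.1. All our other results are theorems of ZFC.

Several ingredients come from earlier work. Phases timed by the step counter, with a bit that records progress within a phase, appear in [KMST19, KMST25]. The idea of building a state whose successors are almost worst for a given strategy is Ornstein's [Orn69]. Obtaining universal measurability from a well-ordered construction in which each measure sees only countably many stages goes back to Mokobodzki [Mey73]. We add three ingredients: offers that improve too slowly for a clock, a Ramsey argument that makes the clock useless to definable strategies, and a fixed family of schedules that replaces the enumeration of states.

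## 2 Preliminaries

**Stochastic games.** A game has a set $S$ of states, an action set $A$ for Max, and a finite action set $B(s)=\{1,\dots,\beta(s)\}$ for Min at each state $s$. In state $s$ the players simultaneously choose $a\in A$ and $b\in B(s)$, and the next state is drawn from $p(s,a,b)$. We extend $p$ linearly to mixed actions. We consider two kinds of games.

- In a *Borel game*, $S$ and $A$ are standard Borel spaces, and $\beta$ and $p$ are Borel.
- In a *discrete game*, $S$ is an arbitrary set, $A$ is countable, and each $p(s,a,b)$ has countable support.

A game is an *MDP* if $\beta\equiv1$. It is *turn-based* if at every state with $\beta(s)>1$ the transition does not depend on Max's action.

**Measurability.** On a standard Borel space we use the σ-algebras

$$\text{Borel}\subseteq\text{analytically measurable}\subseteq\text{limit measurable}\subseteq\text{universally measurable}.$$

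The second is generated by the analytic sets. The third is the smallest σ-algebra that contains the Borel sets and is closed under the Suslin operation. A function $\varphi$ is *upper semianalytic* if all sets $\{\varphi>c\}$ are analytic. Universal measurability is preserved by composition and by integration against universally measurable kernels [BS78, Chapter 7].

In a Borel game, "measurable" means universally measurable. In a discrete game every function counts as measurable, and probability measures are countably supported.

**Strategies, objectives and optimality.** A strategy maps histories measurably to mixed actions. Strategies $\sigma$ for Max and $\pi$ for Min and an initial state $s$ induce a measure $\mathbb P_{s,\sigma,\pi}$ on plays. Fix a target set $F\subseteq S$, which is Borel if the game is Borel. The objective $\mathrm{B\ddot uchi}$ is to visit $F$ infinitely often. Reachability is the special case in which all states of $F$ are sinks. The *value* is

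$$v(s)=\sup_\sigma\inf_\pi\mathbb P_{s,\sigma,\pi}(\mathrm{B\ddot uchi})=\inf_\pi\sup_\sigma\mathbb P_{s,\sigma,\pi}(\mathrm{B\ddot uchi}).$$

It exists by [MS93]; see Theorem 5.1. A strategy is *multiplicatively ε-optimal* from $s$ if it wins with probability at least $(1-\varepsilon)v(s)$ against every $\pi$.

**Strategy classes.** A strategy with a *step counter and memory $M$* chooses its mixed action as a function of the current state, the time $t\in\mathbb N$ and a mode $m\in M$. It draws the next mode from a distribution that depends on these data, the actions played and the next state. The strategy is

- *Markov* if $|M|=1$;
- *finite-memory* if $M$ is finite and the time is not used;
- *1-bit Markov* if $M=\{0,1\}$, with initial mode $0$.

If the updates are deterministic, then Min can compute the mode, so the memory is public.

We call a strategy in an MDP *uniformly worthless* if, for every $\eta>0$, there is a state of value 1 from which it wins with probability at most $\eta$, in every initial mode.

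**The hypothesis (H).** Let $\mathfrak b$ be the least size of a family of functions $\mathbb N\to\mathbb N$ that is not eventually dominated by a single function. Consider the statement

> **(H)** Every union of fewer than $\mathfrak b$ Lebesgue null sets is null.

It holds whenever $\mathfrak b=\aleph_1$, and hence under the continuum hypothesis. It also holds under Martin's axiom; see [Bla10].

By the isomorphism theorem for measures, (H) transfers to every probability measure $\mu$ on a standard Borel space. It implies that a union of fewer than $\mathfrak b$ many $\mu$-measurable sets is $\mu$-measurable. To see this, choose a countable subfamily whose union has maximal measure. Outside this union, every member of the family is null.

## 3 The Main Results

**Theorem 3.1.** *Let $\mathcal G$ be a Büchi game and $\varepsilon>0$. Assume that $\mathcal G$ is discrete, or that $\mathcal G$ is Borel and (H) holds. Then Max has a 1-bit Markov strategy with deterministic updates that is multiplicatively ε-optimal from every state. In the Borel case the strategy is universally measurable.*

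**Theorem 3.2.** *Let $\mathcal G$ be a Borel Büchi game, $\mu$ a probability measure on $S$, and $\varepsilon>0$. Max has an analytically measurable 1-bit Markov strategy with deterministic updates that is multiplicatively ε-optimal from $\mu$-almost every state. If $p(s,a,b)\ll\mu$ for all $s,a,b$, then it is multiplicatively ε-optimal from every state.*

In both theorems the strategy can be chosen deterministic if the game is turn-based.

**Theorem 3.3.** *There is an MDP $\mathcal M$ with a reachability objective that has a compact metrizable state space, two actions, and weakly continuous transitions with at most two successors each, in which the following strategies are uniformly worthless:*

1. *every finite-memory strategy;*
2. *every Markov strategy;*
3. *every limit measurable strategy with a step counter and finite memory.*

*The strategies may randomize both their actions and their updates. Items 1 and 2 need no measurability assumption.*

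The MDP $\mathcal M$ is both Borel and discrete, so Theorem 3.1 applies to it. Table 1 summarizes the results.

| Setting | Reachability in MDPs | Büchi games |
|---|---|---|
| Countable, every state | memoryless [Orn69] | 1-bit Markov, tight [KMST25] |
| Borel, almost every state | memoryless [Fri70] | 1-bit Markov (Thm. 3.2), tight |
| Discrete, every state | 1-bit Markov, tight (Thms. 3.1, 3.3) | same |
| Borel, every state, universally measurable | 1-bit Markov under (H), tight (Thms. 3.1, 3.3) | same |
| Borel, every state, limit measurable | step counter plus finite memory fails (Thm. 3.3) | same |

*Table 1. Strategy complexity of ε-optimal strategies. "Tight" means that neither Markov nor finite-memory strategies suffice.*

## 4 Lower Bounds

**Definition 4.1 (The MDP $\mathcal M$).** Let $K$ be the Cantor space, and let $S=K\cup\{\top,\bot\}$ with two isolated sink states. The target is $\top$. Let $P=\{0\}\cup\{2^{-n}:n\ge0\}$. An *offer* is a pair $(r,y)\in P\times S$, where $r$ is its *risk*.

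The space $(P\times S)^{\mathbb N}$ is compact, metrizable and zero-dimensional, and has no isolated points. By Brouwer's theorem it is homeomorphic to $K$, and we identify the two. So each non-sink state is a sequence of offers

$$x=(r_0,y_0)(r_1,y_1)(r_2,y_2)\cdots.$$

There are two actions at $x$.

- *Skip* leads surely to $(r_1,y_1)(r_2,y_2)\cdots$.
- *Accept* leads to $\bot$ with probability $r_0$, and to $y_0$ with probability $1-r_0$.

We call $(1,\top)$ the *blank* offer. Accepting it loses.

The transitions are weakly continuous. Only countably many states are reachable from any given state, so every strategy induces a measure on plays, whether or not it is measurable. The value is the limit of the finite-horizon values, which are continuous. Hence there are Borel strategies that are ε-optimal from every state: choose a horizon from the initial state and count down. The failures below are therefore due to the limits on memory.

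Let $V$ be the set of states of value 1. A state belongs to $V$ if it contains offers $(r,y)$ with $y\in V$ and $r$ arbitrarily small. Prefixing a blank offer to a state of $V\cap K$ gives a state of $V$.

Fix a strategy $\sigma$ with a step counter and finite memory $M$. Let $R(s,t,m)$ be its probability of reaching $\top$ when it is started in state $s$ at time $t$ in mode $m$. Put

$$R(s,t)=\max_{m\in M}R(s,t,m),\qquad \rho_t=\inf_{s\in V}R(s,t).$$

The infimum can be taken over the nonempty set $V\cap K$. If $x$ is obtained by prefixing a blank offer to $y$, then $R(x,t)\le R(y,t+1)$. So $\rho_t$ is nondecreasing; let $\rho$ be its limit. To prove that $\sigma$ is uniformly worthless it suffices to show $\rho=0$. **For the rest of this section, suppose that $\rho>0$.**

For $n\ge1$ and $t\ge0$ we have $\rho_{t+1}\le\rho$. So we can choose $y_{n,t}\in V$ with

$$R(y_{n,t},t+1)\le\rho\,(1+2^{-n-1}).$$

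Let $o_{n,t}=(2^{-n},y_{n,t})$, and call it an offer of *level* $n$. If $\sigma$ accepts $o_{n,t}$ at time $t$, then it wins with probability at most

$$(1-2^{-n})\,\rho\,(1+2^{-n-1})\le\rho\,(1-2^{-n-1}).\tag{1}$$

For an infinite set $z=\{t_1<t_2<\cdots\}\subseteq\mathbb N$ and $n\ge1$, define a state $x_n(z)$ as follows. Its offer in position $t_i-t_1$ is $o_{n+i-1,\,t_i}$, for each $i\ge1$, and all its other offers are blank. Then $x_n(z)\in V$, and $x_n(z)$ depends continuously on $z$. If the play starts in $x_n(z)$ at time $t_1$ and Max keeps skipping, then it is in $x_{n+1}(z\setminus\{t_1\})$ at time $t_2$. We write $z_{\ge n}=\{t_n,t_{n+1},\dots\}$.

Let $a_j(n,z,m)$ be the probability that $\sigma$, started in $x_n(z)$ at time $\min z$ in mode $m$, skips up to the offer of level $j$ in this sequence and then accepts it. We have $\sum_{j\ge n}a_j(n,z,m)\le1$. Accepting a blank offer loses, and so does skipping forever. Hence (1) gives

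$$\rho_{\min z}\ \le\ R(x_n(z),\min z)\ \le\ \rho\,\max_{m\in M}\sum_{j\ge n}a_j(n,z,m)\,(1-2^{-j-1}).\tag{2}$$

We use repeatedly that a sum $\sum_j a_j(1-2^{-j-1})$ with $a_j\ge0$ and $\sum_ja_j\le1$ is strictly smaller than 1.

The first case is essentially Ornstein's argument.

**Proposition 4.2.** *Every finite-memory strategy is uniformly worthless in $\mathcal M$.*

*Proof.* Here $\rho_t=\rho$ for all $t$. Since $M$ is finite, the maximum in (2) is smaller than 1. This gives $\rho<\rho$, a contradiction. ∎

A Markov strategy can avoid this contradiction only by refusing offers of each fixed level more and more firmly as time passes. It then refuses almost everything when the offers improve slowly enough.

**Proposition 4.3.** *Every Markov strategy is uniformly worthless in $\mathcal M$.*

*Proof.* There is only one mode, which we omit. By (2), $\rho_{\min z}\le\rho\,(1-2^{-n-1}a_n(n,z))$. So for all $n$ and $z$,

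$$a_n(n,z)\le2^{n+1}\bigl(1-\rho_{\min z}/\rho\bigr).\tag{3}$$

Since $\rho_t\to\rho$, we can choose $z=\{t_1<t_2<\cdots\}$ such that $1-\rho_{t_n}/\rho\le4^{-n-1}$ for every $n\ge1$.

Start in $x_1(z)$ at time $t_1$. To accept the offer of level $j$, the strategy has to accept in state $x_j(z_{\ge j})$ at time $t_j$. It has no memory, so by (3),

$$a_j(1,z)\le a_j(j,z_{\ge j})\le2^{-j-1}.$$

Now (2) gives $\rho_{t_1}\le\rho/2$. But $\rho_{t_1}\ge\frac{15}{16}\rho$ by the choice of $t_1$, a contradiction. ∎

For the third case we use the following theorem of Galvin and Prikry [GP73], in the form that follows from Ellentuck's theorem [Ell74]; see [Kec95, Sections 19 and 29].

> If the infinite subsets of $\mathbb N$ are partitioned into finitely many limit measurable classes, then every infinite set has an infinite subset $H$ such that all infinite subsets of $H$ lie in the same class.

It yields a set of times on which the behaviour of $\sigma$ hardly depends on the clock.

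**Proposition 4.4.** *Every limit measurable strategy with a step counter and finite memory is uniformly worthless in $\mathcal M$.*

*Proof.* Let $\mathcal Q$ be the compact set of nonnegative matrices with rows indexed by $M$, columns indexed by $M\cup\{\mathrm{acc}\}$, and row sums at most 1. Let $\|\cdot\|$ be the maximal $\ell^1$-norm of a row.

For $z=\{t_1<t_2<\cdots\}$ define $Q_n(z)\in\mathcal Q$ by starting $\sigma$ in $x_n(z)$ at time $t_1$ in mode $m$. The entry $(m,\mathrm{acc})$ is the probability of accepting at once. The entry $(m,m')$ is the probability of skipping until time $t_2$ and then being in mode $m'$.

For fixed $t_1,t_2$, each entry is a polynomial in finitely many values of $\sigma$, taken at states that depend continuously on $z$. Continuous preimages of limit measurable sets are limit measurable. So $z\mapsto Q_n(z)$ is limit measurable.

Any sequence $\mathbf Q=(Q_1,Q_2,\dots)$ in $\mathcal Q$ defines a process on $M$ that uses $Q_n$ in round $n$. It stops when it draws $\mathrm{acc}$, and it is killed with the missing probability. Let $a_j(m)$ be the probability that it draws $\mathrm{acc}$ in round $j$ when started in $m$, and put

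$$\Gamma(\mathbf Q)=\max_m\sum_{j\ge1}a_j(m)\,(1-2^{-j-1})<1.$$

The sum is the expectation of a reward in $[0,1]$. Replacing one matrix at a time, first for finitely many rounds and then in the limit, we obtain

$$|\Gamma(\mathbf Q)-\Gamma(\mathbf Q')|\le\sum_n\|Q_n-Q_n'\|.\tag{4}$$

In this notation, (2) for $n=1$ says

$$\rho_{\min z}\le\rho\;\Gamma\bigl(Q_1(z_{\ge1}),Q_2(z_{\ge2}),\dots\bigr).\tag{5}$$

Partition $\mathcal Q$ into finitely many Borel sets of small diameter and apply the Galvin–Prikry theorem repeatedly. We get infinite sets $H_1\supseteq H_2\supseteq\cdots$ such that, for all $n\le i$, the set $\{Q_n(z):z\subseteq H_i\text{ infinite}\}$ has diameter at most $2^{-i}$. For fixed $n$, the closures of these sets are nested and compact. Let $Q_n^*$ be their common point, and let $\gamma=\Gamma(Q_1^*,Q_2^*,\dots)<1$.

Given $i$, choose $z=\{t_1<t_2<\cdots\}$ with $t_1\ge i$ and $t_n\in H_{i+n}$ for all $n$. Then $z_{\ge n}\subseteq H_{i+n}$, so $\|Q_n(z_{\ge n})-Q_n^*\|\le2^{-i-n}$. By (4) and (5),

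$$\rho_i\le\rho_{t_1}\le\rho\,(\gamma+2^{-i}).$$

Letting $i\to\infty$ gives $\rho\le\gamma\rho$, a contradiction. ∎

Propositions 4.2–4.4 prove Theorem 3.3.

**Remark 4.5.** Give reward 1 for entering $\top$ and reward 0 otherwise. Then $\mathcal M$ is a positive Borel dynamic programming model with values in $[0,1]$. By Proposition 4.3, no randomized Markov policy is ε-optimal at all states, for any $\varepsilon<1$.

## 5 Büchi Games

In this section we prove Theorems 3.1 and 3.2. We treat Borel and discrete games together. Statements about measurability can be ignored in the discrete case.

For a measurable function $\varphi:S\to[0,1]$ let

$$T\varphi(s)=\sup_x\ \min_{b\in B(s)}\int\varphi\,dp(s,x,b),$$

where $x$ ranges over the finitely supported distributions on $A$. Since $B(s)$ is finite, this is the value of the one-step game with terminal payoff $\varphi$. For the same reason, $\varphi_n\uparrow\varphi$ implies $T\varphi_n\uparrow T\varphi$.

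We use one result from the literature on games.

**Theorem 5.1 (Maitra and Sudderth [MS93]).** *In a Borel Büchi game every state has a value, and the value function $v$ is upper semianalytic. Define*

$$W_0=0,\qquad\widehat W_n=\mathbf 1_F\,v+\mathbf 1_{S\setminus F}\,W_n,\qquad W_{n+1}=T\widehat W_n.$$

*Then $W_n\uparrow v$ pointwise.*

This is their theorem for the payoff $\limsup_t\mathbf 1_F(s_t)$. The last assertion is their fixed-point equation for $v$. It says that $v$ is the value of the game in which Max makes at least one move and may then stop with reward $\min(\mathbf 1_F,v)$, and that this value is the limit of its finite-horizon versions.

The theorem also applies to discrete games, because the states reachable from a given state form a countable game. It implies $\widehat W_n\le v$ and $\widehat W_n\uparrow v$, and hence $Tv=v$.

### 5.1 Key Technical Lemmas

We may assume $\varepsilon<1$. Put $\delta_t=\varepsilon2^{-t-2}$, so that $\sum_{t\ge0}2\delta_t=\varepsilon$.

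**Mixed actions.** Let $\varphi$ be upper semianalytic and $\delta>0$. The finitely supported distributions on $A$ are parametrized by a standard Borel space, and $(s,x)\mapsto\min_b\int\varphi\,dp(s,x,b)$ is upper semianalytic. By [BS78, Propositions 7.47, 7.48 and 7.50], $T\varphi$ is upper semianalytic, and for each $i\ge1$ there is an analytically measurable choice of $x$ that attains the supremum up to $1/i$.

At a state $s$ with $T\varphi(s)>0$, use the choice for the least $i$ with $1/i\le\delta\,T\varphi(s)$. At other states use a fixed action. This gives an analytically measurable map $s\mapsto x(s)$ that secures $(1-\delta)T\varphi(s)$. In turn-based games the supremum can be taken over pure actions, so $x(s)$ can be chosen pure.

We can thus fix maps $w_t$ and $x_{t,n}$, for $t\ge0$ and $n\ge1$, such that for all $s$ and all $b\in B(s)$,

$$\int v\,dp(s,w_t(s),b)\ge(1-\delta_t)\,v(s),\qquad\int\widehat W_{n-1}\,dp(s,x_{t,n}(s),b)\ge(1-\delta_t)\,W_n(s).\tag{6}$$

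The action $w_t$ waits while nearly preserving the value. The action $x_{t,n}$ aims to reach $F$ within $n$ steps.

Call a state $s$ *$(t,\ell)$-ripe* if $W_\ell(s)\ge(1-\delta_t)v(s)$. For fixed $t$, the sets of $(t,\ell)$-ripe states increase to $S$ as $\ell\to\infty$.

**Definition 5.2.** A Max strategy is *prudent* if it has the following form. At each time $t$ it is either *idle* and plays $w_t$, or it runs an *attempt* with a deadline $d>t$ and plays $x_{t,d-t}$. Initially it is idle. On arrival in a state $s'$ at time $t+1$, a running attempt

- *succeeds* if $s'\in F$;
- otherwise may be *cancelled*;
- otherwise *fails* if $t+1=d$.

Each of these events ends the attempt. If no attempt is running after this, the strategy may start one with deadline $t+1+\ell$, provided that $\ell\ge1$ and $s'$ is $(t+1,\ell)$-ripe. The decisions to cancel and to start are measurable functions of the history.

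The first lemma holds however these decisions are made.

**Lemma 5.3.** *If $\sigma$ is prudent, then for all $s$ and $\pi$,*

$$\mathbb P_{s,\sigma,\pi}(\text{no attempt fails})\ge(1-\varepsilon)\,v(s).$$

*Proof.* Let $Z_t=0$ if some attempt has failed by time $t$. Otherwise let $Z_t=v(s_t)$ if $\sigma$ is idle at time $t$, and $Z_t=W_{d-t}(s_t)$ if it runs an attempt with deadline $d$.

Condition on a history up to time $t$ without a failure. Put $\varphi=v$ if $\sigma$ is idle, and $\varphi=\widehat W_{d-t-1}$ otherwise. By (6), the conditional expectation of $\varphi(s_{t+1})$ is at least $(1-\delta_t)Z_t$. Moreover $Z_{t+1}\ge(1-\delta_{t+1})\varphi(s_{t+1})$, as the following cases show.

- If a running attempt continues, then $s_{t+1}\notin F$ and $Z_{t+1}=\varphi(s_{t+1})$.
- If it fails, then $\varphi(s_{t+1})=W_0(s_{t+1})=0$.
- In all other cases $\sigma$ is idle at time $t+1$, or has just started an attempt in a ripe state. Then $Z_{t+1}\ge(1-\delta_{t+1})v(s_{t+1})$, and $v\ge\varphi$.

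Therefore $\mathbb EZ_{t+1}\ge(1-\delta_t)(1-\delta_{t+1})\,\mathbb EZ_t$. It follows that $\mathbb EZ_t\ge(1-\varepsilon)v(s)$ for all $t$. Since $Z_t\le1$, the probability of no failure by time $t$ is at least $\mathbb EZ_t$. Let $t\to\infty$. ∎

It remains to ensure that infinitely many attempts are started and only finitely many are cancelled, without storing any deadline.

**Schedules.** A *schedule* is a sequence $g=(n_k)_{k\ge0}$ with $n_0=0$ and $\ell_k:=n_{k+1}-n_k\ge2$. It defines a 1-bit Markov strategy $\sigma_g$.

- At a time $t\in[n_k,n_{k+1})$, the strategy plays $w_t$ in mode 0 and $x_{t,\,n_{k+1}-t}$ in mode 1.
- On arrival in $s'$ at a time $n_k$, the new mode is 1 if and only if $s'$ is $(n_k,\ell_k)$-ripe.
- On arrival in $s'$ at any other time, the new mode is 1 if and only if the old mode is 1 and $s'\notin F$.

The strategy $\sigma_g$ is analytically measurable and prudent, and it never cancels an attempt.

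No single schedule is slow enough for all states. However, a schedule only has to be slow enough infinitely often. So an unbounded family of schedules will do, and we do not need a dominating one.

**Lemma 5.4.** *There is a family $\mathcal S$ of at most $\mathfrak b$ schedules such that, for every $h:\mathbb N\to\mathbb N$, some $g\in\mathcal S$ satisfies $\ell_k\ge h(n_k)$ for infinitely many $k$.*

*Proof.* Take an unbounded family of $\mathfrak b$ nondecreasing functions $f\ge2$. For each $f$ include the schedule with $n_{k+1}=n_k+f(n_k)$.

We may assume that $h$ is nondecreasing. Some $f$ in the family satisfies $f(m)\ge h(m+h(m))$ for infinitely many $m>0$. For such an $m$, let $n_k<m\le n_{k+1}$. If $\ell_k<h(n_k)$, then $n_{k+1}<m+h(m)$, and hence

$$\ell_{k+1}=f(n_{k+1})\ge f(m)\ge h(m+h(m))\ge h(n_{k+1}).$$

So $k$ or $k+1$ has the required property. ∎

Enumerate the countably many maps $w_t$ and $x_{t,n}$ as $\xi_1,\xi_2,\dots$, and define a measurable kernel

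$$\lambda(s)=\sum_{i\ge1}\frac{2^{-i}}{\beta(s)}\sum_{b\in B(s)}p(s,\xi_i(s),b).$$

Call a measurable set $U$ *closed* if $\lambda(s)(U)=1$ for all $s\in U$. Under a prudent strategy, a play almost surely never leaves a closed set that it has entered.

**Lemma 5.5.** *There are closed sets $U_g$, one for each schedule $g$, with the following properties.*

1. *If $\sigma_g$ is started in a state of $U_g$, at any time and in mode 0, then against every Min strategy it almost surely starts infinitely many attempts.*
2. *For every probability measure $\mu$ on $S$ there is $g\in\mathcal S$ with $\mu(U_g)=1$.*

*Proof.* Fix $g$ and $k$, and write $N=n_k$ and $\ell=\ell_k$. Define measurable functions $q_t(s,m)$ for $t\le N$ by backward induction. Let $q_N(s,m)$ be 1 if $s$ is not $(N,\ell)$-ripe, and 0 otherwise. For $t<N$ let

$$q_t(s,m)=\max_{b\in B(s)}\int q_{t+1}(s',m')\;p(s,x,b)(ds').$$

Here $x$ is the mixed action of $\sigma_g$ at $(s,t,m)$, and $m'$ is its next mode on arrival in $s'$.

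Put $e_k(s,t)=q_t(s,0)$. Suppose that $\sigma_g$ is started in $s$ at time $t<n_k$ in mode 0. Then against any Min strategy, the probability that no attempt starts at time $n_k$ is at most $e_k(s,t)$. Define

$$G_g=\{s:\ \liminf_k e_k(s,t)=0\text{ for all }t\},\qquad U_g=\{s:\ \lambda^n(s)(G_g)=1\text{ for all }n\ge0\},$$

where $\lambda^n$ is the $n$-step kernel. The set $U_g$ is measurable, closed and contained in $G_g$. From a state of $G_g$, the probability that no attempt starts after any given time is at most $\liminf_ke_k(s,t)=0$. This proves item 1.

For item 2, let $\nu=\sum_{n\ge0}2^{-n-1}\mu\lambda^n$. The functions $q_t$ depend only on $n_0,\dots,n_k$ and on $\ell$. The dependence on $\ell$ is only through $q_N$, because $q_N$ ignores the mode.

Fix $n_0,\dots,n_k$ and let $\ell\to\infty$. Then $q_N\downarrow0$ pointwise. By dominated convergence and the finiteness of $B(s)$, backward induction gives $q_t\downarrow0$ pointwise for all $t\le N$.

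For each $N$ there are only finitely many initial segments of schedules that end in $N$. So there is a number $h(N)$ such that, for *every* schedule $g$ and every $k$,

$$\ell_k\ge h(n_k)\quad\Longrightarrow\quad\int e_k(s,t)\,\nu(ds)\le2^{-n_k}\ \text{ for all }t<n_k.$$

Take $g\in\mathcal S$ from Lemma 5.4 for this $h$. By Fatou's lemma, $\int\liminf_ke_k(s,t)\,\nu(ds)=0$ for every $t$. Thus $\nu(G_g)=1$. This means that $\mu\lambda^n(G_g)=1$ for all $n$, and so $\mu(U_g)=1$. ∎

### 5.2 Proof of Theorem 3.2

Choose $g$ with $\mu(U_g)=1$. From a state of $U_g$, the strategy $\sigma_g$ almost surely starts infinitely many attempts, and it cancels none. If no attempt fails, then all of them succeed, and $F$ is visited infinitely often. By Lemma 5.3, $\sigma_g$ is multiplicatively ε-optimal from every state of $U_g$.

Now suppose that all transition laws are absolutely continuous with respect to $\mu$. From any initial state, the play is almost surely in $U_g$ at time 1. The mode is still 0 at that time, since $n_1\ge2$. So again infinitely many attempts are started, and Lemma 5.3 applies. ∎

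### 5.3 Proof of Theorem 3.1

Enumerate $\mathcal S$ as $(g_\alpha)_{\alpha<\mathfrak b}$, and write $U_\alpha$ and $\sigma_\alpha$ for $U_{g_\alpha}$ and $\sigma_{g_\alpha}$. By Lemma 5.5 for Dirac measures, the sets $U_\alpha$ cover $S$. Define the *rank* of a state by

$$\operatorname{rk}(s)=\min\{\alpha:\ s\in U_\alpha\}.$$

The 1-bit Markov strategy $\sigma$ is defined as follows.

- In state $s$ it plays like $\sigma_{\operatorname{rk}(s)}$, with the current time and mode.
- On a transition from $s$ to $s'$ with $\operatorname{rk}(s')=\operatorname{rk}(s)$, it updates the mode like $\sigma_{\operatorname{rk}(s)}$.
- On any other transition it sets the mode to 0.

So the current state determines the schedule in use. The updates are deterministic, and in turn-based games so are the actions.

**Measurability.** This step concerns only the Borel case, and it is the only use of (H). The set of states of rank $\alpha$ is $R_\alpha=U_\alpha\setminus\bigcup_{\gamma<\alpha}U_\gamma$. It is universally measurable by (H).

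Let $\mu$ be a probability measure on $S$. By Lemma 5.5 it is concentrated on $\bigcup_{\gamma\le\alpha}R_\gamma$ for some $\alpha<\mathfrak b$. Only countably many of these disjoint sets have positive measure. By (H), the union of the others is null. So $\mu$ is concentrated on countably many sets $R_\gamma$. On each of them the action function of $\sigma$ agrees with a universally measurable function, and hence it is $\mu$-measurable.

The update function depends on a pair of states. Given a probability measure on $S\times S$, apply the same argument to the average of its marginals. The measure is then concentrated on countably many sets $R_\gamma\times R_{\gamma'}$, and on each of them the update agrees with a universally measurable function. Thus $\sigma$ is universally measurable.

**Optimality.** The strategy $\sigma$ is prudent. When the rank changes, it cancels any running attempt that has not just succeeded. While the rank is constant, it runs the attempts of the corresponding schedule.

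Fix an initial state $s$ and a Min strategy $\pi$. The sets $U_\alpha$ are closed, so almost surely the rank never increases. Ranks are ordinals, so the rank changes only finitely often. In particular, almost surely only finitely many attempts are cancelled.

Consider a history up to a time $t$ such that either $t=0$ or the rank has just changed, and let $\alpha=\operatorname{rk}(s_t)$. Then $s_t\in U_\alpha$ and the mode is 0. Until the rank changes again, $\sigma$ behaves like $\sigma_\alpha$. By Lemma 5.5(1), the conditional probability that the rank never changes again and only finitely many attempts start is zero. Taking the union over $t$, we conclude that almost surely infinitely many attempts start.

Hence, almost surely, either some attempt fails or infinitely many attempts succeed. By Lemma 5.3,

$$\mathbb P_{s,\sigma,\pi}(\mathrm{B\ddot uchi})\ge\mathbb P_{s,\sigma,\pi}(\text{no attempt fails})\ge(1-\varepsilon)\,v(s).\qquad∎$$

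**Remark 5.6.** The bit gives the strategy a mode in which it has no commitments. Max can return to this mode whenever the play enters a region with a different schedule, and the proof of Lemma 5.3 shows that doing so costs nothing. A Markov strategy cannot distinguish such a fresh arrival from the end of a long wait. Proposition 4.3 exploits exactly this.

## 6 Strategy Complexity of Transience

The Transience objective requires that every state is visited only finitely often. For countable games, [KMST25] prove two further results that need no step counter: uniform memoryless strategies suffice for Transience, and uniform 1-bit strategies suffice for its conjunction with Büchi. Unlike the Büchi theorem, these do not extend to uncountable state spaces. A variant of Ornstein's example shows this.

**Proposition 6.1.** *There is a discrete Borel MDP in which every finite-memory strategy is uniformly worthless, both for Transience and for its conjunction with Büchi.*

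*Proof.* Modify $\mathcal M$ in two ways. Let the action set be $\mathbb N$, where action $j$ accepts the offer in position $j$ at once. Replace the sink $\top$ by the first state of an infinite chain of distinct target states.

Let $V_0$ be the least set that contains $\top$ and contains $(2^{-1},y_1)(2^{-2},y_2)\cdots$ whenever it contains all the $y_n$. By induction on the construction of $V_0$, every play from $V_0$ reaches $\top$ or $\bot$, and every state of $V_0$ has value 1 for reaching $\top$. So on plays from $V_0$, both objectives coincide with reaching $\top$.

For a finite-memory strategy, let $R(s)$ be its winning probability from $s$ in the best initial mode, and let $\rho=\inf_{s\in V_0}R(s)$. Suppose that $\rho>0$. Choose $y_n\in V_0$ with $R(y_n)\le\rho(1+2^{-n-1})$, and let $x=(2^{-1},y_1)(2^{-2},y_2)\cdots\in V_0$. As in (1), every action at $x$ wins with probability less than $\rho$. There are finitely many modes, so $R(x)<\rho$, a contradiction. ∎

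## References

- **[Bla67]** D. Blackwell. Positive dynamic programming. *Proc. Fifth Berkeley Symposium on Mathematical Statistics and Probability*, vol. 1, 1967.
- **[Bla10]** A. Blass. Combinatorial cardinal characteristics of the continuum. In *Handbook of Set Theory*. Springer, 2010.
- **[BR88]** D. Blackwell and S. Ramakrishnan. Stationary plans need not be uniformly adequate for leavable, Borel gambling problems. *Proc. Amer. Math. Soc.* 102, 1988.
- **[BS78]** D. P. Bertsekas and S. E. Shreve. *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press, 1978.
- **[Ell74]** E. Ellentuck. A new proof that analytic sets are Ramsey. *J. Symbolic Logic* 39, 1974.
- **[Fri70]** E. B. Frid. On a problem of D. Blackwell from the theory of dynamic programming. *Theory Probab. Appl.* 15, 1970.
- **[GP73]** F. Galvin and K. Prikry. Borel sets and Ramsey's theorem. *J. Symbolic Logic* 38, 1973.
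- **[Kec95]** A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
- **[KMST19]** S. Kiefer, R. Mayr, M. Shirmohammadi and P. Totzke. Büchi objectives in countable MDPs. *ICALP*, 2019.
- **[KMST25]** S. Kiefer, R. Mayr, M. Shirmohammadi and P. Totzke. Strategy complexity of Büchi and Transience objectives in concurrent stochastic games. *EC*, 2025. arXiv:2404.15483.
- **[Mey73]** P.-A. Meyer. Limites médiales, d'après Mokobodzki. *Séminaire de Probabilités VII*, 1973.
- **[MS93]** A. Maitra and W. Sudderth. Borel stochastic games with lim sup payoff. *Ann. Probab.* 21, 1993.
- **[Orn69]** D. Ornstein. On the existence of stationary optimal strategies. *Proc. Amer. Math. Soc.* 20, 1969.
- **[SS87]** M. Schäl and W. Sudderth. Stationary policies and Markov policies in Borel dynamic programming. *Probab. Theory Related Fields* 74, 1987.
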